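\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathbb{A}}
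\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Kvar}{K_0(\mathrm{Var}_{\kk})}
\newcommand{\ZH}{\mathsf{Z}^{\mathrm{Hilb}}}
\newcommand{\ZQ}{\mathsf{Z}^{\mathrm{Quot}}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}

\begin{document}

\title{An exchange relation for sheaves on the node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Jiang and Oblomkov determined the motivic generating series of the punctual Hilbert schemes of the curve $x^uy^v=0$ and of the punctual Quot schemes of $\kk[[x]]^u\oplus\kk[[y]]^v$ over the node. We give a short proof of their theorem, for all $u,v$ and over any field. We show that both series obey one linear recursion, which compares raising $u$ with raising $v$, and that the same recursion is obtained by adding a row or a column to a matrix. On the Hilbert side the recursion comes from replacing $y$ by $y^d$ in one entry of a generating set. The argument takes place in the Grothendieck ring itself, and needs neither interpolation nor a stratification by tori. It also gives the refinement by contact length.
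\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about a recursion shared by three objects: ideals on a non-reduced node, submodules over the reduced node, and matrices sorted by rank. It yields a new proof of the main theorem of \cite{HJO}. The background is in Section~\ref{subsec:context}, the statements are in Section~\ref{subsec:formula}, and Section~\ref{subsec:strategy} describes the argument and compares it with the original one.

\subsection{Hilbert schemes and Quot schemes of the node}\label{subsec:context}
We begin with the two moduli spaces and what is known about them.

Fix a field $\kk$, and put $R=\kk[[x,y]]$ and $\mm=(x,y)$. For $u,v\ge0$ the \emph{fat node} is the germ $C_{u,v}=\{x^uy^v=0\}$, and $\Hilb_n(C_{u,v},0)$ is the variety of ideals $I\subseteq R$ of colength $n$ that contain $x^uy^v$. Its partner is the variety $\Quot_n(E_{u,v})$ of submodules of colength $n$ in the $R/(xy)$-module
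\[
E_{u,v}=\kk[[x]]^u\oplus\kk[[y]]^v,\qquad \kk[[x]]=R/(y),\quad \kk[[y]]=R/(x).
\]
Their classes in the Grothendieck ring of varieties are collected in the series
\[
\ZH_{u,v}=\sum_{n\ge0}[\Hilb_n(C_{u,v},0)]\,Q^n,\qquad
\ZQ_{u,v}=\sum_{n\ge0}[\Quot_n(E_{u,v})]\,Q^n .
\]

Write $\LL=[\AAA^1]$. The Hilb--Quot conjecture of Kivinen and Trinh \cite{KT}, extended to thickened curves in \cite[Conj.~1.12]{HJOknot}, predicts that series of these two kinds differ by the substitution $\LL\mapsto Q\LL$. Before \cite{HJO}, the following cases had been computed.
\begin{itemize}[leftmargin=2em]
\item The fat line $u=0$ on the Hilbert side, by Bejleri (see \cite[Ex.~3.3]{Luan}).
\item The Hilbert side for $u\le2$ in closed form, and for $|u-v|\le2$ by transfer matrices, by Luan \cite{Luan}.
\item The Quot side for $u=v$, by Huang and Jiang \cite{HJ}.
\end{itemize}
Huang, Jiang and Oblomkov \cite{HJO} then settled both sides for every $(u,v)$. Theirs is the only general proof that we know of.

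\subsection{One recursion, two specializations}\label{subsec:formula}
We now state the two formulas of \cite[\S1.2]{HJO} that will be reproved, followed by the recursion behind them.

Put $(Q;q)_n=\prod_{i=0}^{n-1}(1-Qq^i)$, let $\qbin{v}{k}$ be the Gaussian binomial, and define
\[
r_m(u,v)=\prod_{i=0}^{m-1}\frac{(q^u-q^i)(q^v-q^i)}{q^m-q^i},\qquad
F_{u,v}(q,Q)=\frac{\sum_{m=0}^{\min(u,v)}r_m(u,v)\,Q^m}{(Q;q)_u\,(Q;q)_v}\in\ZZ[q][[Q]].
\]

\begin{mainthm}[Huang--Jiang--Oblomkov]\label{thmA}
For every field $\kk$ and all $u,v\ge0$, we have in $\Kvar[[Q]]$:
\begin{enumerate}[label=(\alph*)]
\item (Hilbert side) $\ZH_{u,v}=F_{u,v}(Q\LL,Q)$.
\item (Quot side) $\ZQ_{u,v}=F_{u,v}(\LL,Q)$.
\item (Hilb--Quot identity) $\ZH_{u,v}=\ZQ_{u,v}\big|_{\LL\mapsto Q\LL}$.
\end{enumerate}
\end{mainthm}

Point counts, E-polynomials and virtual Poincar\'e polynomials follow by applying the corresponding ring homomorphisms. The second formula also records the \emph{contact length} $j_x(I)=\dim R/(I+(x))$.

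\begin{mainthm}[Huang--Jiang--Oblomkov]\label{thmB}
With $q=Q\LL$, we have in $\Kvar[z][[Q]]$
\[
\sum_{n,j\ge0}\big[\{I\in\Hilb_n(C_{u,v},0):j_x(I)=j\}\big]\,Q^nz^j
=\frac1{(Qz;q)_u}\sum_{k=0}^v\qbin{v}{k}\frac{(Qq^uz)^k}{(Qq^{v-k};q)_k}.
\]
\end{mainthm}

Our contribution is a direct geometric proof of the following statement.

\begin{mainthm}[Theorems \ref{thm:quot} and \ref{thm:hilb}]\label{thmC}
The \emph{exchange relation}
\begin{equation}\label{eq:exchange}
(1-Qq^u)\,(Z_{u+1,v}-Z_{u,v})=(1-Qq^v)\,(Z_{u,v+1}-Z_{u,v}),\qquad u,v\ge0,
\end{equation}
holds for $Z=\ZH$ with $q=Q\LL$, and for $Z=\ZQ$ with $q=\LL$. In both cases $Z_{0,v}=1/(Q;q)_v$.
\end{mainthm}

Since $1-Qq^u$ is a unit, \eqref{eq:exchange} determines the whole family from the series $Z_{0,v}$. The solution is $F_{u,v}$ (Lemma~\ref{lem:solve}), so Theorem~\ref{thmC} implies Theorem~\ref{thmA}.

\subsection{How the formulas are proved}\label{subsec:strategy}
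In both settings we write $Z_{u+1,v}-Z_{u,v}$ as a sum over an integer $d\ge1$. The sum turns out to be geometric with ratio $Qq^u$, and its first term is a series $P_{u,v}$ whose definition treats the two branches alike. Hence both sides of \eqref{eq:exchange} equal $P_{u,v}$, which never has to be computed.

\subsubsection{The Quot side}
Here $d$ is the colength of the intersection of a submodule with the new summand $\kk[[x]]$. The series $P_{u,v}$ counts submodules of $E_{u,v}$, weighted by their number of generators.

\subsubsection{The Hilbert side}
Let $f=x^uy^v$. An ideal $I$ contains $xf$ but not $f$ exactly when $(I:f)=(x,y^d)$ for some $d\ge1$. The series $P_{u,v}$ counts the ideals with $(I:f)=\mm$. To compare different values of $d$, we build the ideals with $(I:y^v)=J$ from a suitable generating set of $J$, which we call a frame, by linear formulas. For $J=(x,y^d)$ the frame is $(x;y^d)$, so modulo $x$ a change of $d$ just multiplies everything by a power of $y$. This is the \emph{stretching} of Proposition~\ref{prop:stretch}, and it is the main new step.

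\subsubsection{Relation with earlier work}
The elementary modification $I\mapsto(I:x)$, the use of contact length, and the resulting $x$-chain (Proposition~\ref{prop:chain}) come from \cite[\S4]{HJO}. They are closely related to Luan's vertical filtration \cite[Lem.~5.1]{Luan}, and we reprove what we need. Frames are a version of the classical standard-basis and Hilbert--Burch coordinates on punctual Hilbert schemes \cite{Briancon,Iarrobino,CV}. On the Quot side, adding one summand at a time is the usual way to count lattices over a discrete valuation ring (cf.\ \cite{Solomon}).

The two proofs part after the $x$-chain. In \cite[\S5]{HJO} the remaining unknown is characterized by interpolation, and a candidate is verified with the $q$-binomial theorem. This requires inverting $\LL$, which can be a zero divisor \cite{Borisov}. To return to $\Kvar$, \cite[\S7]{HJO} divides ideals into split and glued ones, stratifies the Hilbert schemes by products of affine spaces and tori, and compares point counts. Stretching replaces all of these steps. The exchange relation also replaces the extension fibres and Goursat's lemma of \cite[\S3]{HJO}, and a standard spreading-out lemma replaces the explicit construction of affine bundles. We do not recover the torus stratification or the description of the extension fibres, which are of interest in their own right.

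\subsection{Organization}
Section~\ref{sec:prelim} contains the lemma on the Grothendieck ring and solves the recursion. Section~\ref{sec:quot} is the Quot side. Section~\ref{sec:modification} develops frames and stretching. Section~\ref{sec:hilb} finishes the proof of Theorems~\ref{thmA} and~\ref{thmC}, and then proves Theorem~\ref{thmB}.

\subsection{Conventions}
All ideals and submodules under discussion have finite colength, written $\col$. We put $j_y(I)=\dim R/(I+(y))$ and $\NN=\{0,1,2,\dots\}$. Statements about individual ideals or submodules are proved over an arbitrary field, so they apply over every extension $K$ of $\kk$. We use this without changing notation.

\section{Preliminaries}\label{sec:prelim}

This section has two independent parts. The first lets us compute classes from a description of points over fields. The second identifies the solution of the exchange relation.

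\subsection{Constructible maps}
A constructible subset of a variety has a class in $\Kvar$, obtained by cutting it into locally closed pieces. By a \emph{constructible map} $X\to S$ of such sets we mean a collection of maps $X(K)\to S(K)$, for all fields $K\supseteq\kk$, whose graphs are the $K$-points of one constructible subset of $X\times S$. It is a \emph{constructible bijection} if it is bijective for every $K$. The next lemma is standard (cf.\ \cite[\S1.1]{CLL}).

\begin{lemma}\label{lem:fibration}
Let $X\to S$ be a constructible map. Suppose that for every $K$ and every $s\in S(K)$ the fibre over $s$ has class $\LL^N$ in $K_0(\mathrm{Var}_K)$. Then $[X]=\LL^N[S]$. In particular, constructible bijections preserve classes.
\end{lemma}
\begin{proof}
Suppose first that the map is the restriction of a morphism. By additivity and noetherian induction, we may take $X$ to be a variety and $S$ to be integral, and it is enough to prove the formula over some dense open $U\subseteq S$. Over the function field of $S$, the equality between the classes of the generic fibre and of $\AAA^N$ follows from finitely many isomorphisms and scissor relations among separated schemes of finite type. All of these extend over some dense open $U$ \cite[\S8]{EGA}. Read as relations over $\kk$, they give $[X|_U]=[\AAA^N\times U]$.

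In general, apply this to the two projections of the graph. A fibre of the projection to $X$ has exactly one point over every extension field, so it is a single rational point and has class $1$. The fibres of the projection to $S$ are those of the given map.
\end{proof}

In our applications a fibre has class $\LL^N$ because it receives a constructible bijection from $\AAA^N_K$.

Let $E$ be $R$ or $E_{u,v}$. A submodule of colength $n$ contains $\mm^nE$ by Nakayama's lemma, so these submodules form a closed subvariety of a Grassmannian of $E/\mm^nE$. Once colengths are fixed, every set and every graph used below is described by inclusions and dimension conditions. These are rank conditions on maps of tautological bundles, and therefore constructible. For instance:
\begin{itemize}[leftmargin=2em]
\item $j_x(I)$ is the corank of $x$ on $R/I$.
\item $(I:f)=J$ holds if and only if $fJ\subseteq I$ and $f$ has rank $\col J$ on $R/I$.
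\item The number of generators $\mu(M)=\dim M/\mm M$ of a submodule $M$ of colength $n$ can be computed inside $E/\mm^{n+1}E$.
\end{itemize}

\subsection{The solution of the exchange relation}
For a prime power $q$, the number of $u\times v$ matrices of rank $m$ over $\FF_q$ is $r_m(u,v)$ \cite{Landsberg}. Indeed, there are $\qbin{u}{m}$ choices of the image and $\prod_{i<m}(q^v-q^i)$ surjections onto it. In particular $r_m(u,v)\in\ZZ[q]$, and it vanishes for $m>\min(u,v)$. We put $r_{-1}=0$.

\begin{lemma}\label{lem:solve}
Let $q$ be $\LL$ or $Q\LL$. If series $Z_{u,v}\in\Kvar[[Q]]$ satisfy \eqref{eq:exchange} and $Z_{0,v}=1/(Q;q)_v$, then $Z_{u,v}=F_{u,v}(q,Q)$.
\end{lemma}
\begin{proof}
In terms of $N_{u,v}=(Q;q)_u(Q;q)_vZ_{u,v}$, the hypotheses read
\begin{equation}\label{eq:numerator}
N_{0,v}=1,\qquad N_{u+1,v}=N_{u,v+1}+Q\,(q^v-q^u)\,N_{u,v}.
\end{equation}
These equations determine $N_{u,v}$ by induction on $u$. It remains to see that $\sum_mr_m(u,v)Q^m$ satisfies them in $\ZZ[q,Q]$. The initial condition is clear. A new row of a matrix either lies in the old row space or raises the rank by one, and likewise for a new column. Hence
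\begin{align*}
r_m(u+1,v)&=q^m\,r_m(u,v)+(q^v-q^{m-1})\,r_{m-1}(u,v),\\
r_m(u,v+1)&=q^m\,r_m(u,v)+(q^u-q^{m-1})\,r_{m-1}(u,v)
\end{align*}
for all prime powers $q$, and so identically in $q$. Subtracting gives the coefficient of $Q^m$ in \eqref{eq:numerator}.
\end{proof}

\section{The Quot side}\label{sec:quot}

We start with the easier of the two exchange relations, which amounts to finding the dimension of one space of homomorphisms. Put
\[
P_{u,v}=\sum_{n,\mu\ge0}\big[\{M\in\Quot_n(E_{u,v}):\mu(M)=\mu\}\big]\,\LL^{\mu}\,Q^{n+1}.
\]

\begin{theorem}\label{thm:quot}
For all $u,v\ge0$,
\[
(1-Q\LL^u)(\ZQ_{u+1,v}-\ZQ_{u,v})=P_{u,v}=(1-Q\LL^v)(\ZQ_{u,v+1}-\ZQ_{u,v}).
\]
Moreover $\ZQ_{0,v}=1/(Q;\LL)_v$.
\end{theorem}
\begin{proof}
\emph{Step 1. Adding a summand.} Write $A=\kk[[x]]$ and $E_{u+1,v}=E_{u,v}\oplus A$. A submodule $M'$ of this sum has a projection $M\subseteq E_{u,v}$ and an intersection $M'\cap A=x^dA$, and $\col M'=\col M+d$. For given $M$ and $d$, the possible $M'$ correspond bijectively to the homomorphisms $\varphi\in\Hom_R(M,A/x^dA)$, through
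\[
M'=\{(m,a)\in M\oplus A:\ \varphi(m)=a\bmod x^d\}.
\]
This bijection is constructible. Its graph is given by requiring $M'$ to contain $x^dA$ and the pairs $(m_i,\varphi(m_i))$, where the $m_i$ generate $M$.

\emph{Step 2. The dimension.} The image of $M$ in $A^u$ is free of rank $u$. The kernel $M\cap\kk[[y]]^v$ contains $yM$ and is killed by $x$. Therefore $M/yM\cong A^u\oplus\kk^t$ as an $A$-module, where $u+t=\mu(M)$. The space $\Hom_R(M,A/x^dA)=\Hom_A(M/yM,A/x^dA)$ is zero for $d=0$, and for $d\ge1$ its dimension is
\[
ud+t=u(d-1)+\mu(M).
\]

\emph{Step 3. Summation.} Apply Lemma~\ref{lem:fibration} to $M'\mapsto M$, with $d$, $\col M$ and $\mu(M)$ fixed. Summing over these numbers gives
\[
\ZQ_{u+1,v}=\ZQ_{u,v}+\sum_{d\ge1}(Q\LL^u)^{d-1}P_{u,v}.
\]
This is the first equality. The second follows by interchanging the two branches, since $\mu(M)$ refers to neither of them.

For $u=0$ every $M$ is free of rank $v$ over $\kk[[y]]$, so $P_{0,v}=Q\LL^v\ZQ_{0,v}$. The second equality then says $(1-Q\LL^v)\ZQ_{0,v+1}=\ZQ_{0,v}$, and $\ZQ_{0,0}=1$.
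\end{proof}

\section{Elementary modifications along a branch}\label{sec:modification}

This section contains the geometry of the Hilbert side. Lemma~\ref{lem:frame} lists the ideals $I$ with a given colon ideal $(I:y)$, together with their generators. We use it twice: with $x$ and $y$ interchanged it gives the $x$-chain, and as it stands it gives the stretching. From now on $q=Q\LL$.

\subsection{Frames}
Let $J$ be an ideal and $w=j_y(J)$, so that $J+(y)=(y,x^w)$. The space
\[
T=\big(J\cap(y)\big)/yJ\cong(J:y)/J
\]
is isomorphic to the kernel of $y$ on $R/J$. The cokernel has dimension $w$, so $\dim T=w$.

\begin{definition}
A \emph{frame} of $J$ is a list $(g;b_1,\dots,b_w)$ of elements of $J$ such that $g\equiv x^w\bmod y$, and the $b_i$ lie in $J\cap(y)$ and give a basis of $T$.
\end{definition}

Frames clearly exist. Since $J/(J\cap(y))\cong x^w\kk[[x]]$ is free on $g$, we have a decomposition of $\kk[[x]]$-modules
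\begin{equation}\label{eq:split}
J/yJ=\kk[[x]]\,g\oplus T .
\end{equation}
By Nakayama's lemma a frame generates $J$.

\begin{lemma}[elementary modification]\label{lem:frame}
Let $(g;b_1,\dots,b_w)$ be a frame of $J$. For $e\in\NN$ and $c\in\kk^w$ put
\[
p=x^eg+c_1b_1+\dots+c_wb_w,\qquad I=yJ+Rp .
\]
Then $(e,c)\mapsto I$ is a bijection onto the set of ideals with $(I:y)=J$. We have $j_y(I)=w+e$ and $\col I=\col J+w+e$, and a frame of $I$ is
\begin{equation}\label{eq:newframe}
(\,p\,;\ yb_1,\dots,yb_w,\ yg,\ xyg,\dots,x^{e-1}yg\,).
\end{equation}
\end{lemma}
\begin{proof}
The condition $(I:y)=J$ means $I\cap(y)=yJ$, and it forces $yJ\subseteq I\subseteq J$. So the ideals in question correspond to the $\kk[[x]]$-submodules $I/yJ$ of \eqref{eq:split} that have finite colength and meet $T$ trivially. Such a submodule projects isomorphically onto $x^e\kk[[x]]g$ for some $e$, and hence is generated by a unique element $x^eg+t$ with $t\in T$. Conversely, any element of this form generates such a submodule. This proves the bijection.

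As $p\equiv x^{w+e}\bmod y$, we get $j_y(I)=w+e$. By \eqref{eq:split}, the elements $b_1,\dots,b_w,g,xg,\dots,x^{e-1}g$ form a basis of $J/I$, which gives the colength. Multiplication by $y$ identifies $J/I$ with $yJ/yI=(I\cap(y))/yI$, so \eqref{eq:newframe} is a frame.
\end{proof}

The parametrization is constructible. Indeed, among ideals of colength $\col J+w+e$, the one attached to $c$ is the only one containing the elements \eqref{eq:newframe}, and this is a closed condition on the pair $(c,I)$. The same holds when the lemma is iterated.

\subsection{The $x$-chain}
For a monomial $f$ and a monomial ideal $J$, put
\[
G(f,J;z)=\sum_{n,j\ge0}\big[\{I:\ (I:f)=J,\ \col I=n,\ j_x(I)=j\}\big]\,Q^nz^j\in\Kvar[z][[Q]].
\]
Since $(I:f)=R$ means $f\in I$, we have $\ZH_{u,v}=G(x^uy^v,R;1)$. The following is the $x$-chain of \cite[\S4.3]{HJO}, where it is stated for $J=R$.

\begin{proposition}[the $x$-chain]\label{prop:chain}
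For all $u\ge0$,
\[
G(x^uf,J;z)=\frac{G(f,J;q^uz)}{(Qz;q)_u}.
\]
\end{proposition}
\begin{proof}
By iteration it suffices to treat $u=1$. Put $I'=(I:x)$, so that $(I:xf)=(I':f)$. Use Lemma~\ref{lem:frame} with $x$ and $y$ interchanged. For fixed $I'$ with $j_x(I')=w$, the ideals $I$ are parametrized by one copy of $\AAA^w$ for each $e\ge0$, and on this copy $j_x(I)=w+e$ and $\col I=\col I'+w+e$. Apply Lemma~\ref{lem:fibration} to $I\mapsto I'$, with $\col I'$, $w$ and $e$ fixed. The effect on the generating series is to replace $z^w$ by
\[
\sum_{e\ge0}\LL^w(Qz)^{w+e}=\frac{(qz)^w}{1-Qz}.\qedhere
\]
\end{proof}

\subsection{Stretching}
Formula \eqref{eq:newframe} is $R$-linear in the old frame, and its coefficients depend on $J$ only through $w$. We can therefore feed different ideals into the same formula and compare the results.

\begin{proposition}[stretching]\label{prop:stretch}
For $v\ge0$ and $d\ge1$,
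\[
G\big(y^v,(x,y^d);z\big)=(Qz)^{d-1}\,G(y^v,\mm;z).
\]
\end{proposition}
\begin{proof}
The ideal $J=(x,y^d)$ has $j_y(J)=1$, $J\cap(y)=(xy,y^d)$ and $yJ=(xy,y^{d+1})$. So $(x;y^d)$ is a frame of it. Apply Lemma~\ref{lem:frame} $v$ times, always using the frame \eqref{eq:newframe} for the next step. This parametrizes the ideals with $(I:y^v)=(x,y^d)$ bijectively by the pairs
\begin{equation}\label{eq:params}
\mathbf e\in\NN^v,\qquad \mathbf c\in\AAA^{w_0+\dots+w_{v-1}},\qquad\text{where } w_i=1+e_1+\dots+e_i .
\end{equation}
The parameter space does not depend on $d$. The ideal $I_d$ attached to $(\mathbf e,\mathbf c)$ has colength $d+w_1+\dots+w_v$.

By the linearity of \eqref{eq:newframe}, the final frame consists of elements $\alpha_i\,x+\beta_i\,y^d$, where $\alpha_i$ and $\beta_i$ are polynomials in $x$, $y$, $\mathbf c$ that depend on $\mathbf e$ but not on $d$. These elements generate $I_d$. Setting $x=0$, we find
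\[
j_x(I_d)=d+\min_i\ord_y\big(\beta_i|_{x=0}\big).
\]
Thus $I_1\mapsto I_d$ raises both the colength and the contact length by $d-1$. Since the parametrizations are constructible bijections, Lemma~\ref{lem:fibration} gives the claim.
\end{proof}

\begin{example}
For $v=1$ the ideals are $I_d=(x^{e+1}+cy^d,\,xy,\,y^{d+1})$, of colength $d+1+e$. Their contact length is $d$ if $c\ne0$, and $d+1$ if $c=0$. So
\[
G\big(y,(x,y^d);z\big)=(Qz)^{d-1}\,\frac{Q^2\big((\LL-1)z+z^2\big)}{1-Q}.
\]
\end{example}

\section{The Hilbert side and the Hilb--Quot identity}\label{sec:hilb}

We first combine the two propositions of Section~\ref{sec:modification} to obtain the exchange relation, and with it Theorem~\ref{thmA}. A second stretching, in the other direction, then gives Theorem~\ref{thmB}.

\subsection{The exchange relation}
Let $f$ be a monomial. We have $xf\in I$ if and only if $x\in(I:f)$, and the ideals containing $x$ are $R$ and the $(x,y^d)$ with $d\ge1$. Therefore
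\begin{equation}\label{eq:difference}
G(xf,R;z)-G(f,R;z)=\sum_{d\ge1}G\big(f,(x,y^d);z\big).
\end{equation}

\begin{theorem}\label{thm:hilb}
For all $u,v\ge0$,
\[
(1-Qq^u)(\ZH_{u+1,v}-\ZH_{u,v})=G(x^uy^v,\mm;1)=(1-Qq^v)(\ZH_{u,v+1}-\ZH_{u,v}).
\]
Moreover $\ZH_{0,v}=1/(Q;q)_v$.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:chain} and~\ref{prop:stretch} give, for $d\ge1$,
\[
G\big(x^uy^v,(x,y^d);1\big)=\frac{G\big(y^v,(x,y^d);q^u\big)}{(Q;q)_u}
=(Qq^u)^{d-1}\frac{G(y^v,\mm;q^u)}{(Q;q)_u}=(Qq^u)^{d-1}\,G(x^uy^v,\mm;1).
\]
Summing over $d$ and using \eqref{eq:difference}, we obtain the first equality. The automorphism $x\leftrightarrow y$ of $R$ preserves colengths and fixes $\mm$. Hence $\ZH_{u,v}$ and $G(x^uy^v,\mm;1)$ are both symmetric in $u$ and $v$, and the second equality follows from the first. Finally $G(1,R;z)=1$, so Proposition~\ref{prop:chain} gives $\ZH_{0,v}=\ZH_{v,0}=1/(Q;q)_v$.
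\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmC}]
Theorem~\ref{thmC} is contained in Theorems~\ref{thm:quot} and~\ref{thm:hilb}. By Lemma~\ref{lem:solve} it implies parts (a) and (b) of Theorem~\ref{thmA}. These exhibit the two series as the values of $F_{u,v}\in\ZZ[q][[Q]]$ at $q=Q\LL$ and at $q=\LL$, which is part (c).
\end{proof}

\begin{example}
Two steps of \eqref{eq:numerator} give the numerators
\begin{align*}
N_{1,v}&=1-Q+Qq^v,\\
N_{2,v}&=(1-Q)(1-Qq)+(1-Q)(1+q)\,Qq^v+Q^2q^{2v}.
\end{align*}
At $q=Q\LL$ these agree with Luan's formulas \cite[Thms.~1.2, 1.4]{Luan}.
\end{example}

\subsection{The contact-refined formula}
The symmetry $x\leftrightarrow y$ does not preserve $j_x$. To keep the variable $z$, we treat the ideals $(y,x^d)$ directly.

\begin{proposition}\label{prop:stretch2}
For $v\ge0$ and $d\ge1$,
\[
G\big(y^v,(y,x^d);z\big)=(Qq^v)^{d-1}\,G(y^v,\mm;z).
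\]
\end{proposition}
\begin{proof}
The ideal $(y,x^d)$ has the frame $(x^d;y,xy,\dots,x^{d-1}y)$. Modulo $x$, this is the frame $(x;y)$ of $\mm$ with $d-1$ zeros inserted after $b_1$. Modify both frames by \eqref{eq:newframe}, with the same $e$ and with coefficient vectors that agree outside the inserted places. Modulo $x$, the new frames again differ by $d-1$ zeros inserted after $b_1$.

After $v$ steps the two ideals therefore have the same contact length, whatever the $v(d-1)$ additional coefficients are. The colength of the starting ideal and each $w_i$ in \eqref{eq:params} have grown by $d-1$, so the final colength has grown by $(v+1)(d-1)$. By Lemma~\ref{lem:fibration}, the series is multiplied by $(Q^{v+1}\LL^v)^{d-1}=(Qq^v)^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $g_v(z)=G(y^v,R;z)$. By \eqref{eq:difference} with $f=y^v$ and Propositions~\ref{prop:chain} and~\ref{prop:stretch},
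\[
\frac{g_v(qz)}{1-Qz}-g_v(z)=\frac{G(y^v,\mm;z)}{1-Qz}.
\]
Sorting the ideals that contain $y^{v+1}$ by $(I:y^v)$ and using Proposition~\ref{prop:stretch2}, we get in the same way
\[
g_{v+1}(z)-g_v(z)=\frac{G(y^v,\mm;z)}{1-Qq^v}.
\]
Eliminating $G(y^v,\mm;z)$ shows that $h_v=(Q;q)_v\,g_v$ satisfies
\[
h_0=1,\qquad h_{v+1}(z)=h_v(qz)+Q(z-q^v)\,h_v(z).
\]
It follows by induction that $h_v(z)=\sum_{k=0}^v\qbin{v}{k}(Q;q)_{v-k}(Qz)^k$. Indeed, if this holds for $v$, then the coefficient of $(Qz)^k$ in $h_{v+1}$ is
\[
\left(q^k\qbin{v}{k}+\qbin{v}{k-1}\right)(Q;q)_{v+1-k}=\qbin{v+1}{k}(Q;q)_{v+1-k}
\]
by the $q$-Pascal rule. Dividing by $(Q;q)_v=(Q;q)_{v-k}(Qq^{v-k};q)_k$ gives the theorem for $u=0$. The general case follows from $G(x^uy^v,R;z)=g_v(q^uz)/(Qz;q)_u$, which is Proposition~\ref{prop:chain}.
\end{proof}

\end{document}
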